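# Henson's graph is generic: a short proof of the Petrov–Vershik theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrov and Vershik proved that the universal homogeneous $K_s$-free graph carries uncountably many ergodic permutation-invariant measures. We prove this by applying Baire's theorem to one operation on finite graphs. The argument shows more: a generic ergodic invariant measure on $K_s$-free graphs is concentrated on that graph. We also give short, independent proofs of the other two parts of their theorem, namely the existence of topologically universal graphs on $\mathbb R$ and the complete list of ergodic measures.

## 1. The theorem and what is new

Fix $3\le s\le\infty$. By convention, every graph is $K_\infty$-free and $\infty-1=\infty$. Graphs have no loops, and $[k]=\{1,\dots,k\}$.

A pair $(A,B)$ of disjoint finite vertex sets is *admissible* if $A$ is $K_{s-1}$-free. A *witness* for $(A,B)$ is a vertex outside $A\cup B$ adjacent to all of $A$ and to none of $B$. By the classical back-and-forth argument, there is up to isomorphism exactly one countable $K_s$-free graph in which every admissible pair has a witness [H]. This is the universal homogeneous $K_s$-free graph $H_s$. It is Henson's graph for finite $s$ and the Rado graph for $s=\infty$.

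A Borel probability measure on the Cantor space of graphs on $\mathbb N=\{1,2,\dots\}$ is *invariant* if all permutations of $\mathbb N$ preserve it. It is *ergodic* if, in addition, every event that each permutation preserves up to a null set has measure $0$ or $1$. It is *concentrated on $H_s$* if almost every graph is isomorphic to $H_s$.

A $K_s$-free graph on $\mathbb R$ is *topologically universal* if its edge set is closed in $\mathbb R^2$ and every admissible pair has a nonempty open interval of witnesses. It is *shift-invariant* if all translations are automorphisms.

A *kernel* is a standard probability space $(X,m)$ with a symmetric measurable function $\omega:X^2\to[0,1]$. Choose $x_1,x_2,\dots$ independently with law $m$, and then join each pair $i\ne j$ independently with probability $\omega(x_i,x_j)$. The resulting law is denoted by $\mu_{m,\omega}$. For $x\in X^k$ and $y\in X^l$, put
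$$p(x,y)=\int\prod_{i\le k}\omega(x_i,z)\prod_{j\le l}\bigl(1-\omega(y_j,z)\bigr)\,dm(z).$$
The kernel is *universal* if $m$ is atomless and the following holds for all $k,l\ge 0$.

* For $s=\infty$: $p>0$ almost everywhere.
* For $s<\infty$: $\omega$ is the indicator of a graph on $X$, almost no $s$-tuple is a clique, and $p(x,y)>0$ for almost all $(x,y)$ such that $x$ is $K_{s-1}$-free.

**Theorem** (Petrov–Vershik [PV]).

**(A)** *There are continuum many ergodic invariant measures concentrated on $H_s$.*

**(B)** *There is a topologically universal $K_s$-free graph on $\mathbb R$. It can be chosen shift-invariant if and only if $s\in\{3,\infty\}$.*

**(C)** *The ergodic invariant measures concentrated on $H_s$ are exactly the measures $\mu_{m,\omega}$ given by universal kernels.*

### Previous proofs

Part (B) is Theorem 5 of [PV]. It is proved there by inductive constructions treating $s=\infty$, $s=3$ and $3<s<\infty$ separately. Part (A), stated there with "uncountably many", is deduced from (B) by sampling, and Vershik's classification of measurable functions is used to distinguish the measures. Part (C) is Theorems 9 and 10 of [PV], which rest on Aldous's representation theorem [Al].

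Ackerman, Freer and Patel [AFP] extended the existence of an invariant measure to all countable structures with trivial definable closure, again by building a structure on $\mathbb R$. With Nešetřil they gave a streamlined construction through limits of finite structures whose vertices are repeatedly duplicated; the graph case is [AFNP, §3]. With Kwiatkowska they showed that the number of ergodic measures on an isomorphism class is always $0$, $1$ or $2^{\aleph_0}$ [AFKP]. The proofs in [PV] and [AFNP, §3] are the simplest that I know.

### What is new

1. **Part (A) needs no infinite construction** (§2). We duplicate vertices and add witnesses, as in [AFNP], but we do so once, in a finite graph. There is no recursion, limit structure or classification theorem. The proof gives the following stronger statement, which appears to be new.

   **(A′)** *The ergodic invariant measures on $K_s$-free graphs form a compact space without isolated points. Those concentrated on $H_s$ form a dense $G_\delta$ subset.*

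2. **Part (B) follows from one rule for all $s$** (§3). We keep the idea of [PV] of listing unions of intervals and placing witnesses far away. We dispense with the auxiliary graph on $\mathbb Q$ and its completion, the two-coloured patterns, and the adaptively chosen positions and margins.

3. **For finite $s$, part (C) needs only de Finetti's theorem** (§4). The kernel is given by an explicit formula that does not depend on the measure.

Category arguments in spaces of measures are classical, and Vershik used one for random metric spaces [V]. Cameron used category to obtain $H_3$ from a generic sum-free set (see [C]); that argument produces graphs rather than invariant measures.

### Two standard facts

A *cylinder* is an event depending on finitely many vertices. The probability measures on graphs on $\mathbb N$ form a compact metrizable space, in which convergence means convergence on every cylinder. A measure is *dissociated* if cylinders depending on disjoint vertex sets are independent. Every $\mu_{m,\omega}$ is invariant and dissociated.

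**Lemma.** *(i) A dissociated invariant measure is ergodic. (ii) If an ergodic measure $\mu$ is a mixture $\int\nu\,d\pi(\nu)$ of invariant measures, then $\nu=\mu$ for $\pi$-almost every $\nu$.*

*Proof.* (i) Approximate an almost invariant event $D$ within $\varepsilon$ by a cylinder $C$. Some permuted copy $C'$ of $C$ depends on a disjoint vertex set, and it also approximates $D$ within $\varepsilon$. Since $\mu(C\cap C')=\mu(C)^2$, we get $|\mu(D)-\mu(D)^2|\le4\varepsilon$.

(ii) For each measurable set $S$, the measure $\int_S\nu\,d\pi$ is invariant and at most $\mu$. Its density is almost invariant, hence constant, so this measure equals $\pi(S)\mu$. Therefore $\nu(C)=\mu(C)$ almost surely for each of the countably many cylinders $C$. ∎

## 2. Proof of (A)

A *model* is a finite $K_s$-free graph $F$ with positive vertex weights summing to $1$. Draw vertices $v_1,v_2,\dots$ independently according to the weights, and join $i$ to $j$ when $v_i\sim v_j$. Call the resulting law $\mu_F$.

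Let $\mathcal L$ be the closure of the set of all $\mu_F$. It is compact. Its members are invariant, dissociated and almost surely $K_s$-free, since these are closed conditions on cylinder probabilities. In particular, they are ergodic.

Let $O_k$ be the event that every admissible pair inside $[k]$ has a witness. This event is open, so it is an increasing union of cylinders. Hence
$$\mathcal U_k=\{\mu\in\mathcal L:\ \mu(O_k)>1-1/k\}$$
is open in $\mathcal L$. The events $O_k$ decrease, and a $K_s$-free graph lies in all of them exactly when it is isomorphic to $H_s$. So $\bigcap_k\mathcal U_k$ is the set of members of $\mathcal L$ concentrated on $H_s$.

**Each $\mathcal U_k$ is dense.** Given a model $F$ and $N\ge2$, form a model $F_N$ as follows.

> Split each vertex of $F$ into $N$ pairwise non-adjacent twins that share its weight equally. Call these vertices *old*. For every $K_{s-1}$-free set of old vertices, add one *new* vertex with exactly that neighbourhood. Multiply the old weights by $1-1/N$, and divide the remaining weight $1/N$ equally among the new vertices.

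A clique contains at most one twin from each class and at most one new vertex, so $F_N$ is $K_s$-free.

The first $r$ draws are all old with probability at least $1-r/N$. Conditionally on this, the graph on $[r]$ has the same law as under $\mu_F$. Thus $\mu_{F_N}\to\mu_F$.

Every old vertex has weight at most $1/N$. So $v_1,\dots,v_k$ are old and distinct with probability at least $1-k/N-\binom k2/N$. Suppose they are, and let $(A,B)$ be an admissible pair inside $[k]$. The new vertex with neighbourhood $\{v_i:i\in A\}$ is almost surely drawn at some time $j>k$, and this $j$ is a witness. Thus $\mu_{F_N}(O_k)\to1$.

Every $\mu_F$ is therefore a limit of points of $\mathcal U_k$, which proves density. **By Baire's theorem, the measures concentrated on $H_s$ form a dense $G_\delta$ in $\mathcal L$.** In particular, they exist.

To count them, give the disjoint union of two models $F,F'$ the weights of $F$ multiplied by $1-t$ and those of $F'$ multiplied by $t$. This yields a path in $\mathcal L$ from $\mu_F$ to $\mu_{F'}$, so $\mathcal L$ is connected. A single vertex and a single edge give different measures, so $\mathcal L$ has no isolated points. A dense $G_\delta$ in such a compact metric space has cardinality $2^{\aleph_0}$. This proves (A). ∎

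*Proof of (A′).* It remains to see that every ergodic, almost surely $K_s$-free measure $\mu$ lies in $\mathcal L$. Let $G$ have law $\mu$, and let $G_n$ be its restriction to $[n]$, with uniform weights. Any fixed number of draws from $[n]$ are distinct with probability tending to $1$, so invariance gives $\mathbb E\,\mu_{G_n}\to\mu$. Let $\pi$ be a subsequential limit of the laws of the random points $\mu_{G_n}\in\mathcal L$. Then $\mu=\int_{\mathcal L}\nu\,d\pi(\nu)$, and part (ii) of the Lemma gives $\mu\in\mathcal L$. ∎

## 3. Proof of (B)

List the finite unions of compact intervals with rational endpoints as $U_1,U_2,\dots$, each occurring infinitely often. Padding the list with copies of the empty set, arrange that $U_n\subseteq[-n,n]$. Put $c_n=10^n$ and
$$P_n=\begin{cases}U_n\times[c_n-1,\,c_n+1],&3<s<\infty,\\[2pt] \{(u+t,\ c_n+t):u\in U_n,\ t\in\mathbb R\},&s\in\{3,\infty\}.\end{cases}$$
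Starting with no edges, apply the following rule for $n=1,2,\dots$

> **If $U_n$ is $K_{s-1}$-free so far, make every pair in $P_n$ an edge.**

The *length* $y-x$ of a pair $(x,y)\in P_n$ lies in $L_n=[0.8c_n,\,1.2c_n]$. These intervals are disjoint and tend to infinity, and each $P_n$ is closed. So the final edge set $E$ is closed and misses the diagonal. For $s\in\{3,\infty\}$, the graph is shift-invariant at every stage.

**There is no $K_s$.** Suppose that one first appears at stage $n$.

If $3<s<\infty$, it has a vertex in $[c_n-1,c_n+1]$. That vertex lies on no earlier edge, so the other $s-1$ vertices lie in $U_n$. Stage $n$ adds no edge inside $U_n$, so they already formed a clique. This contradicts the rule.

If $s=3$, the triangle has side lengths $a\le b$ and $a+b$, with $a+b\in L_n$. Then $a\le0.6c_n$ is the length of an earlier edge, while $b\ge0.4c_n$ is the length of a new one. Thus $a+b=c_n-u$ and $b=c_n-u'$ for some $u,u'\in U_n$. Since $u'-u=a$, the points $u,u'$ were already adjacent. This again contradicts the rule.

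**Every admissible pair $(A,B)$ has an interval of witnesses.** Around each $a\in A$ choose a compact rational interval $J_a$ that misses $B$ and has $a$ in its interior. Since $E$ is closed, we can take the intervals so small that $J_a\times J_{a'}$ misses $E$ whenever $(a,a')\notin E$, including when $a=a'$. A clique in $U=\bigcup_aJ_a$ then gives a clique of the same size in $A$. So $U$ is $K_{s-1}$-free.

Choose $n$ with $U_n=U$ and $A\cup B\subseteq[-n,n]$. The rule added $P_n$. For $x\in A\cup B$ and $|t|\le1$, the pair $(x,c_n+t)$ has length in $L_n$, so it is an edge exactly when it lies in $P_n$. For all sufficiently small $|t|$, this happens exactly when $x\in A$. Hence all points near $c_n$ are witnesses.

The definition in [PV] also asks that $E$ have nonempty interior and that distinct points have distinct neighbourhoods. Both follow by taking $(A,B)=(\{x\},\{y\})$ above.

**Shift-invariance is impossible for $3<s<\infty$.** This is Henson's argument [H], also used in [PV]. Suppose that a shift-invariant $K_s$-free graph on $\mathbb R$ has witnesses for all admissible pairs. Choose a clique $C$ of size $s-2$ by taking successive witnesses. Let $b$ be a witness for $\bigl(\{0\},(C-C)\setminus\{0\}\bigr)$.

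The cliques $C$ and $C+b$ are disjoint, and the only edges between them join $c$ to $c+b$. Their union therefore has clique number $\max(s-2,2)=s-2$, so it has a common neighbour $z$. Then $C\cup\{z,z-b\}$ is a $K_s$, a contradiction. ∎

If $m$ is any atomless probability measure on $\mathbb R$ with full support, an independent sample from $m$ is almost surely injective and dense. It therefore induces $H_s$ in the graph just built. This recovers the sampling corollary of [PV].

## 4. Proof of (C)

**When a kernel produces $H_s$.** Sample from a kernel, and put $A=[k]$ and $B=[k+l]\setminus[k]$. Condition on the first $k+l$ points $(x,y)$. The later vertices are then witnesses for $(A,B)$ independently, each with probability $p(x,y)$. So a witness almost surely exists if $p(x,y)>0$, and almost surely does not otherwise. By invariance, it suffices to consider these pairs $(A,B)$.

Consequently, if $m$ is atomless, and $\omega$ is the indicator of a graph when $s<\infty$, then $\mu_{m,\omega}$ is concentrated on $H_s$ exactly when the kernel is universal. It is ergodic by the Lemma. It remains to represent an arbitrary ergodic $\mu$ concentrated on $H_s$ by a kernel of this kind.

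We use de Finetti's theorem [K, Theorem 1.1]: *the law of an infinite exchangeable sequence in a standard Borel space is a mixture $\int m^{\mathbb N}\,d\pi(m)$ of product measures.*

Relabelling the vertices, take a random graph $G$ on $\mathbb Z$ with law $\mu$. By invariance, its restriction to any fixed infinite set, however enumerated, also has law $\mu$. Let $R=\{0,-1,-2,\dots\}$, write $N(i)$ for the neighbourhood of $i$, and put
$$\xi_i=\bigl(G[R],\ N(i)\cap R\bigr),\qquad i\ge1.$$
This is an exchangeable sequence in the compact space $X$ of pairs $(\Gamma,S)$, where $\Gamma$ is a graph on $R$ and $S\subseteq R$. Write its law as $\int m^{\mathbb N}d\pi(m)$.

**Finite $s$.** The key observation is that

> two distinct vertices of $H_s$ are adjacent if and only if their common neighbourhood contains no $K_{s-2}$.

One direction is $K_s$-freeness. For the other, start with two non-adjacent vertices and, $s-2$ times, add a common neighbour of all the vertices chosen so far. Before each step the chosen set is $K_{s-1}$-free, so the step is possible.

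Define a Borel graph on $X$, with indicator $\omega$, by
$$(\Gamma,S)\sim(\Gamma',S')\iff \Gamma=\Gamma',\quad S\ne S',\quad S\cap S'\text{ contains no }K_{s-2}\text{ of }\Gamma.$$
For $s=3$, the last condition just says that $S$ and $S'$ are disjoint.

For distinct $i,j\ge1$, the graph $G[R\cup\{i,j\}]$ is almost surely $H_s$. Hence almost surely $\xi_i\ne\xi_j$, and by the observation, $i\sim j$ if and only if $\xi_i\sim\xi_j$. The first fact shows that $\pi$-almost every $m$ is atomless. The second shows that
$$\mu=\int\mu_{m,\omega}\,d\pi(m).\tag{$*$}$$
By the Lemma, $\mu=\mu_{m,\omega}$ for almost every $m$, as required.

**The case $s=\infty$.** Here we include the standard argument behind Aldous's theorem (see [Al] and [K, Lemma 1.3]). Let $e_{ij}$ be the edge indicators of $G$, and set
$$Y=\mathbb E(e_{12}\mid\xi_1,\xi_2),\qquad Y'=\mathbb E(e_{12}\mid\text{all other edge indicators of }G).$$
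The pair $(\xi_1,\xi_2)$ records exactly the edge indicators of $G[R\cup\{1,2\}]$ other than $e_{12}$. A bijection $R\cup\{1,2\}\to\mathbb Z$ fixing $1$ and $2$ therefore shows that $Y$ and $Y'$ have the same law. Since $Y$ is an orthogonal projection of $Y'$ with the same $L^2$ norm, $Y=Y'$ almost surely.

Write $Y=\omega(\xi_1,\xi_2)$. Exchanging $1$ and $2$ shows that $\omega$ can be taken symmetric. By invariance, each $e_{ij}$ with $1\le i<j$ has conditional mean $\omega(\xi_i,\xi_j)$ given all the other indicators, and those indicators determine the whole sequence $(\xi_n)$. So, given $(\xi_n)$, the $e_{ij}$ are independent with these means.

Thus $(*)$ holds again, and $\mu=\mu_{m,\omega}$ for almost every $m$. Replacing $X$ by $X\times[0,1]$, with $\omega$ ignoring the second coordinate, makes the measure atomless. ∎

**Remark on purity.** For finite $s$, [PV] also normalizes kernels to be *pure*: the map $\phi:x\mapsto\omega(x,\cdot)\in L^2(m)$ is injective off a null set. The usual identification of twins achieves this, as follows.

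Let $Q$ be conditional expectation given $\phi$. Expanding $\omega(x,y)=\sum_k\langle\phi(x),f_k\rangle f_k(y)$ in an orthonormal basis shows that $(Q\otimes I)\omega=\omega$. By symmetry, $(Q\otimes Q)\omega=\omega$. Hence $\omega(x,y)=\omega'(\phi(x),\phi(y))$ almost everywhere, for some symmetric $\{0,1\}$-valued $\omega'$.

The kernel $(L^2(m),\phi_*m,\omega')$ gives the same measure on graphs. It is pure because $\omega'(f,\phi(\cdot))=f$ for almost every $f$. It is atomless because an atom would produce twin vertices, which $H_s$ does not have.
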